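# Sharp bounds for the Minkowski chirality of convex bodies

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Minkowski chirality $\alpha_j(K)$ of a convex body $K\subset\mathbb R^n$ is the least factor by which a mirror image of $K$ in a $j$-dimensional subspace must be dilated to cover a translate of $K$. The best known general bound was $\alpha_j(K)\le\sqrt{n\,\alpha_0(K)}\le n$. We prove the dimension-free bound $\alpha_{n-k}(K)\le 2k+1$ and show that this constant is optimal for every $k$. In the plane, we show that the optimal constant is $3/2$. We also prove that, for $1\le j\le n-1$, the bound $n$ is tight only when $(n,j)=(3,2)$. In all other cases the optimal constant lies between $n-j$ and $n-j/18$.

## 1. Introduction

A convex body is a compact convex set with nonempty interior. We write $h_K$ for the support function of $K$, and $X\subset_t Y$ if $Y$ contains a translate of $X$. For a convex body $K\subset\mathbb R^n$ and an invertible linear map $T$, put
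$$\lambda_K(T)=\min\{\lambda>0: TK\subset_t\lambda K\}.$$
For invertible $L$ we have
$$\lambda_{LK}(T)=\lambda_K(L^{-1}TL).\tag{1}$$

Let $P_U$ be the orthogonal projection onto a linear subspace $U$, and let $\Phi_U=2P_U-I$ be the reflection in $U$. Caragea, von Dichter, Gottwald, Grundbacher, Jahn and Runge [4] introduced the *$j$th Minkowski chirality*
$$\alpha_j(K)=\min_{\dim U=j}\lambda_K(\Phi_U).$$
Thus $\alpha_0$ is the Minkowski asymmetry and $\alpha_n=1$. We study the optimal constants
$$C(n,j)=\sup\{\alpha_j(K):K\subset\mathbb R^n\text{ a convex body}\}.$$

### Previous results

Write $s=\alpha_0(K)$, so that $1\le s\le n$. The main theorem of [4] is the bound $\alpha_j(K)\le\min\{n,\frac{s+1}{2}\sqrt n\}$. It is proved by comparing $\alpha_j(K)$ with the Banach–Mazur distance from $K$ to the Euclidean ball $B_2^n$. Brandenberg, González Merino and Grundbacher [1, Theorem 1.3] showed that this distance is at most $\sqrt{ns}$. As noted in [4], this gives
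$$\alpha_j(K)\le\sqrt{ns}\le n.\tag{2}$$
To our knowledge, (2) is the best previous general bound. It does not depend on $j$.

In the plane, [4] proves $\sqrt2\le C(2,1)<1.95$, and shows that $\sqrt2$ is the supremum over triangles and over centrally symmetric bodies. Inserting the stability estimate [1, Theorem 1.1] into the argument of [4] lowers $1.95$ to about $1.86$.

Section 7 of [4] asks for the value of $C(2,1)$, and for which pairs $(n,j)$ the bound $n$ is tight. We answer both questions.

### New results

Throughout, $1\le j\le n-1$ and $k=n-j$.

**Theorem 1.** *Every convex body $K\subset\mathbb R^n$ with Minkowski asymmetry $s$ satisfies*
$$\alpha_j(K)\le 1+2\sqrt{k\min\{k,s\}}\le 2k+1
\qquad\text{and}\qquad
\alpha_j(K)\le s+2\sqrt{j\min\{j,s\}}.$$
*In particular, $\alpha_j(K)\le1+2\sqrt{\min\{j,n-j\}}$ if $K$ is centrally symmetric.*

**Theorem 2.** *The constant $2k+1$ is optimal for every $k\ge1$. More precisely:*

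- *(a) $C(n,n-k)=2k+1$ whenever $2^{k+1}$ divides $n+1$. The supremum is approached by simplices.*
- *(b) $C(n,n-1)=3$ for $n=3$ and for all $n\ge5$.*
- *(c) $\lim_{n\to\infty}C(n,n-k)=2k+1$ for every fixed $k$.*

**Theorem 3.** *Every planar convex body satisfies $\alpha_1(K)\le 3/2$, and quadrilaterals come arbitrarily close to this value. Thus $C(2,1)=3/2$.*

**Theorem 4.** *We have $C(3,2)=3$. For every other pair with $1\le j\le n-1$,*
$$n-j\le C(n,j)\le n-\frac{j}{18}.$$
*Moreover, every convex body $K\subset\mathbb R^n$ satisfies $\alpha_j(K)+\alpha_{n-j}(K)\le\sqrt{2n(n+1)}$.*

Consequently, $C(n,j)$ is always within a factor $3$ of $n-j$. Apart from the pair $(3,2)$, the gap $n-C(n,j)$ is within a factor $18$ of $j$. We do not determine every $C(n,j)$ exactly; for example, $C(3,1)$ and $C(4,3)$ remain open.

Section 7 answers a further question from [4], on centrally symmetric bodies in $\mathbb R^3$.

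## 2. Proof of Theorem 1

We use John's variational argument [6], letting the subspace vary together with the ellipsoid. The result is an analogue of the Kadec–Snobar theorem [7] in which the projection must be orthogonal but its range may be chosen. For $m=n$, the factor $\sqrt{ns}$ below is due to [1]. Related extremal ellipsoids are studied in [2].

**Lemma 5.** *Let $K\subset\mathbb R^n$ have Minkowski asymmetry $s$, and let $1\le m\le n$. There are an $m$-dimensional subspace $V$ and an ellipsoid $\mathcal E=-\mathcal E\subset V$ such that*
$$P_VK\subset_t\mathcal E\subset_t\rho_mK,\qquad \rho_m=\sqrt{m\min\{m,s\}}.$$

*Proof.* Consider the affine maps $x\mapsto Lx+b$ from $\mathbb R^n$ to $\mathbb R^m$ that send $K$ into $B_2^m$. They form a compact set. Choose one that maximizes $\det(LL^\top)$. The maximum is positive, so we may put
$$M=L^\top(LL^\top)^{-1}.$$
Then $LM=I_m$ and $ML=P_V$, where $V$ is the range of $L^\top$.

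By maximality, the compact set
$$\Gamma=\{(x,y):x\in K,\ y=Lx+b,\ |y|=1\}$$
is nonempty. We claim that
$$(M/m,\,0)\in\operatorname{conv}\{(xy^\top,y):(x,y)\in\Gamma\}.$$
Otherwise, strict separation gives an $m\times n$ matrix $H$, a vector $h$ and a number $c$ such that
$$\langle Hx+h,y\rangle<c<\operatorname{tr}(HM)/m\qquad\text{for all }(x,y)\in\Gamma.$$
Replacing $(H,h)$ by $(H-cL,h-cb)$, we may assume $c=0$. By compactness, $(L+\varepsilon H,b+\varepsilon h)$ then sends $K$ into $B_2^m$ for all small $\varepsilon>0$. The derivative of $\log\det(LL^\top)$ in the direction $H$ is $2\operatorname{tr}(HM)>0$. This contradicts maximality and proves the claim.

Hence there is a finitely supported random pair $(X,Y)\in\Gamma$ with $\mathbb EY=0$ and $\mathbb EXY^\top=M/m$. Translate $K$ so that $\mathbb EX=0$, adjusting $b$ accordingly. Both identities are preserved, and now $b=0$. Thus $Y=LX$ and
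$$|Y|=1,\qquad\mathbb EY=0,\qquad\mathbb EYY^\top=I_m/m.\tag{3}$$

Set $\mathcal E=MB_2^m$. Then $P_VK=MLK\subset\mathcal E$. For $|\theta|\le1$, the weight $1+\langle Y,\theta\rangle$ is nonnegative and has mean $1$, so
$$M\theta/m=\mathbb E\big[(1+\langle Y,\theta\rangle)X\big]\in K.$$
Therefore $\mathcal E\subset mK$.

For $f\in\mathbb R^n$, the variable $\xi=\langle f,X\rangle$ has mean zero and satisfies $(h_K(f)-\xi)(\xi+h_K(-f))\ge0$. Hence $\mathbb E\xi^2\le h_K(f)h_K(-f)$. By Cauchy–Schwarz, (3) and the arithmetic–geometric mean inequality,
$$h_{\mathcal E}(f)=\max_{|\theta|\le1}m\,\mathbb E\big[\xi\langle Y,\theta\rangle\big]
\le\sqrt{m\,h_K(f)h_K(-f)}
\le\frac{\sqrt{ms}}2\Big(h_K(f)+\frac1s h_{-K}(f)\Big).$$
Since $-K\subset_t sK$, this gives $\mathcal E\subset_t\sqrt{ms}\,K$. ∎

*Proof of Theorem 1.* Lemma 5 with $m=k$ gives $\dim V^\perp=j$ and
$$\Phi_{V^\perp}K\subset K-2P_VK\subset_t K+2\mathcal E\subset_t(1+2\rho_k)K.$$
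Lemma 5 with $m=j$ gives
$$\Phi_VK\subset 2P_VK-K\subset_t(2\rho_j+s)K.\qquad∎$$

## 3. Certificates

The remaining proofs use an affine version of trace duality. Consider the affine maps
$$F(x)=\sum_a\ell_a(x)\,x_a,\tag{4}$$
where the sum is finite, $x_a\in K$, and the $\ell_a$ are affine functions that are nonnegative on $K$ and satisfy $\sum_a\ell_a\equiv1$. We call the linear part
$$A=\sum_a x_a(\nabla\ell_a)^\top$$
a *certificate* for $K$. Let $\mathcal A(K)$ be the set of certificates.

**Lemma 6.**

1. *The set $\mathcal A(K)$ is convex, and its elements have spectral radius at most $1$.*
2. *$\operatorname{tr}(A'A)\ge-1$ for all $A,A'\in\mathcal A(K)$.*
3. *$\lambda_K(T)=\max_{A\in\mathcal A(K)}\big(-\operatorname{tr}(TA)\big)$ for every invertible $T$.*

*Proof.* Convex combinations of maps (4) have the same form. Since $F(K)\subset K$, we have $AK\subset_tK$, and hence $A(K-K)\subset K-K$. So $A$ is a contraction for the norm with unit ball $K-K$. This proves part 1.

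Suppose $TK+z\subset\lambda K$, where $T$ is any linear map and $\lambda>0$. Since $\sum_a\ell_a(0)=1$ and $\sum_a\nabla\ell_a=0$,
$$0\le\sum_a\ell_a\Big(\frac{Tx_a+z}{\lambda}\Big)=1+\frac{\operatorname{tr}(TA)}\lambda.$$
Taking $T=A'$ and $\lambda=1$ proves part 2. The same inequality proves "$\ge$" in part 3.

For equality, let $\lambda=\lambda_K(T)$ and $TK+z\subset\lambda K$. By the criterion for optimal containment [3, Theorem 2.3], there are finitely many nonzero vectors $y_a$ with
$$\sum_ay_a=0,\qquad h_{TK+z}(y_a)=\lambda h_K(y_a).$$
As $K$ has interior points, $\sum_ah_K(y_a)>0$. Scale the $y_a$ so that this sum is $1$. Put $\ell_a(x)=h_K(y_a)-\langle y_a,x\rangle$, and choose $x_a\in K$ with $\langle Tx_a+z,y_a\rangle=\lambda h_K(y_a)$. The resulting certificate satisfies
$$-\operatorname{tr}(TA)=\sum_a\langle Tx_a,y_a\rangle=\lambda.\qquad∎$$

## 4. Lower bounds and the proof of Theorem 2

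All our examples are obtained by flattening a fixed body at widely separated scales. Let
$$D_\varepsilon=\operatorname{diag}(1,\varepsilon,\dots,\varepsilon^{n-1}).$$
Let $\mathcal T_k$ be the set of lower triangular matrices $T$ with $T^2=I$ and exactly $k$ diagonal entries equal to $-1$. The other diagonal entries are then $1$. For $T\in\mathcal T_k$ write $S(T)=\{i:T_{ii}=-1\}$.

**Lemma 7.** *For every convex body $K\subset\mathbb R^n$,*
$$C(n,n-k)\ge\liminf_{\varepsilon\downarrow0}\alpha_{n-k}(D_\varepsilon K)\ge\inf_{T\in\mathcal T_k}\lambda_K(T).$$

*Proof.* Let $\Phi_\varepsilon$ be an optimal reflection for $D_\varepsilon K$, and put $T_\varepsilon=D_\varepsilon^{-1}\Phi_\varepsilon D_\varepsilon$. By (1) and Theorem 1,
$$\lambda_K(T_\varepsilon)=\alpha_{n-k}(D_\varepsilon K)\le2k+1.$$
Thus $T_\varepsilon(K-K)\subset(2k+1)(K-K)$, and the matrices $T_\varepsilon$ are bounded. Since $\Phi_\varepsilon$ is symmetric,
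$$(T_\varepsilon)_{il}=\varepsilon^{2(l-i)}(T_\varepsilon)_{li}\longrightarrow0\qquad(l>i).$$
Every limit point $T$ is therefore lower triangular. It also satisfies $T^2=I$ and $\operatorname{tr}T=n-2k$, so $T\in\mathcal T_k$. Finally, $\lambda_K$ is lower semicontinuous by Lemma 6(3). ∎

### The bound $C(n,n-k)\ge k$

Take $K=\operatorname{conv}\{0,e_1,\dots,e_n\}$, and suppose $TK+z\subset\lambda K$ with $T\in\mathcal T_k$. From $z\in\lambda K$ we get $z_i\ge0$ and $\sum_iz_i\le\lambda$. For $i\in S(T)$, the $i$th coordinate of $Te_i+z$ is $z_i-1$, so $z_i\ge1$. Hence $\lambda\ge k$. By Lemma 7, this proves the lower bound in Theorem 4.

### Proof of Theorem 2(a)

Write $n+1=2^{k+1}\nu$. Let $G=(\mathbb Z/2\mathbb Z)^{k+1}$ and $\Omega=\{1,\dots,\nu\}\times G$. All finite sets carry the uniform probability measure.

Choose an orthonormal basis of the real functions on $\{1,\dots,\nu\}$ that contains the constant $1$. Multiplying its elements by the characters $G\to\{\pm1\}$ gives an orthonormal basis $1,\psi_1,\dots,\psi_n$ of $L^2(\Omega)$. Let $\chi_i$ be the character occurring in $\psi_i$.

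Put $v_\omega=(\psi_1(\omega),\dots,\psi_n(\omega))$ for $\omega\in\Omega$. The matrix with rows $(1,v_\omega)$ is invertible, so the $v_\omega$ are the vertices of an $n$-simplex $K$. For $g\in G$, the matrix
$$A_g=\operatorname{diag}(\chi_1(g),\dots,\chi_n(g))$$
sends $v_{(r,h)}$ to $v_{(r,h+g)}$. If $\ell_\omega$ are the barycentric coordinates of $K$, then $A_gx=\sum_\omega\ell_\omega(x)A_gv_\omega$. So $A_g$ is a certificate. For $g\neq0$,
$$\operatorname{tr}A_g=\nu\sum_\chi\chi(g)-1=-1.$$

Let $T\in\mathcal T_k$. The common kernel of the $k$ characters $\chi_i$, $i\in S(T)$, has index at most $2^k$ in $G$. It therefore contains some $g\ne0$. For this $g$,
$$\lambda_K(T)\ge-\operatorname{tr}(TA_g)=-\operatorname{tr}A_g+2\sum_{i\in S(T)}\chi_i(g)=2k+1.$$
Lemma 7 and Theorem 1 finish the proof. ∎

### Proof of Theorem 2(b)

For $n=3$ and $k=1$, the simplex above is
$$\Theta=\operatorname{conv}\{(1,1,1),(1,-1,-1),(-1,1,-1),(-1,-1,1)\}.$$
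It contains $\pm e_1,\pm e_2,\pm e_3$. Each diagonal matrix with one entry $1$ and two entries $-1$ is a certificate for $\Theta$.

For $n=3$ or $n\ge5$, cover $\{1,\dots,n\}$ by triples, any two of which share at most one element. To do so, take $\{1,2,3\},\{4,5,6\},\dots$. Add $\{1,n-1,n\}$ if $n\equiv2\pmod3$, and add $\{1,4,n\}$ if $n\equiv1\pmod 3$. Define the convex body
$$K=\{x\in\mathbb R^n:(x_i)_{i\in B}\in\Theta\text{ for every chosen triple }B\}.$$

A point of $\Theta$, placed on the coordinates $B$ and extended by zeros, belongs to $K$. Indeed, its restriction to any other triple lies on a segment $[-e_i,e_i]$. Hence a certificate for $\Theta$, placed on $B$ and extended by zeros, is a certificate for $K$.

Let $T\in\mathcal T_1$ with $S(T)=\{i\}$, and choose a triple $B\ni i$. Let $A$ be the diagonal certificate with entry $1$ at $i$, entries $-1$ on $B\setminus\{i\}$, and zeros elsewhere. Then $-\operatorname{tr}(TA)=3$. Apply Lemmas 6 and 7 and Theorem 1. ∎

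### Proof of Theorem 2(c)

Put $m=\lfloor n/(k+1)\rfloor$ and $\delta=2\sqrt{\log(n+1)/m}$. By Theorem 1, it suffices to prove
$$C(n,n-k)\ge\frac{2k+1}{Z},\qquad Z=1+(4k+2)\delta.\tag{5}$$

There are unit vectors $\xi_0,\dots,\xi_n\in\{\pm m^{-1/2}\}^m$ with $|\langle\xi_i,\xi_l\rangle|\le\delta$ for $i\ne l$. Indeed, for random signs, Hoeffding's inequality bounds the failure probability for each pair by $2e^{-m\delta^2/2}=2(n+1)^{-2}$, and there are $n(n+1)/2$ pairs. Note also that $m^{-1/2}\le\delta$.

Choose disjoint intervals $J_0,\dots,J_k\subset\{1,\dots,n\}$, each consisting of $m$ consecutive integers. Let $w_{i,r}\in\mathbb R^n$ be $\xi_i$ placed on the coordinates $J_r$. With $e_0=0$, set
$$K=\operatorname{conv}\{e_i\pm w_{i,r}:0\le i\le n,\ 0\le r\le k\}.$$
This is a convex body, since it contains $e_0,\dots,e_n$.

Let $T\in\mathcal T_k$ and $S=S(T)$. Some interval $J_r$ misses $S$; fix it and write $w_i=w_{i,r}$. The principal submatrix of $T$ on this interval is a triangular involution with unit diagonal, so it is the identity. Hence $\langle Tw_i,w_i\rangle=1$.

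Define
$$p_i(x)=x_i+3\delta\quad(i\in S),\qquad p_0(x)=1-\sum_{i\in S}x_i+(k+2)\delta.$$
These functions sum to $Z$. At each generating point $x=e_l\pm w_{l,r'}$ of $K$, and for each $i\in S\cup\{0\}$,
$$p_i(x)\ge\mathbf 1_{\{i=l\}}+2\delta\ge|\langle w_i,x\rangle|.$$
So the functions
$$\ell_{i,\pm}(x)=\frac{p_i(x)\pm\langle w_i,x\rangle}{2Z},\qquad i\in S\cup\{0\},$$
are nonnegative on $K$ and sum to $1$. Pair $\ell_{i,\pm}$ with the point $e_i\mp w_i\in K$. The resulting certificate is
$$A=\frac1Z\Big(\sum_{i\in S}e_ie_i^\top-\sum_{i\in S\cup\{0\}}w_iw_i^\top\Big).$$
It satisfies $-\operatorname{tr}(TA)=(2k+1)/Z$. Lemmas 6 and 7 give (5). ∎

## 5. The plane: proof of Theorem 3

### Upper bound

Identify $\mathbb R^2$ with $\mathbb C$. Every real-linear map has the form $\zeta\mapsto p\zeta+q\bar\zeta$, and we denote it by $[p,q]$. It has trace $2\operatorname{Re}p$ and determinant $|p|^2-|q|^2$. Its eigenvalues are therefore
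$$\operatorname{Re}p\pm\sqrt{|q|^2-(\operatorname{Im}p)^2}.\tag{6}$$
Also,
$$\operatorname{tr}\big([p,q][p',q']\big)=2\operatorname{Re}\big(pp'+q\overline{q'}\big).\tag{7}$$
The reflections in lines are the maps $[0,\omega]$ with $|\omega|=1$.

Suppose that $\alpha_1(K)>3/2$, and fix $\rho$ with $3/4<\rho<\alpha_1(K)/2$. By Lemma 6(3) and (7), the convex set
$$\{q\in\mathbb C:[p,q]\in\mathcal A(K)\text{ for some }p\}$$
has support function at least $\alpha_1(K)/2$ in every unit direction. It therefore contains the open disc of that radius about $0$. In particular, it contains a convex polygon that contains the circle $|q|=\rho$.

Choose a certificate over each vertex of this polygon, triangulate the polygon by diagonals, and interpolate affinely. Since $\mathcal A(K)$ is convex, we obtain a continuous function $p(q)$ on the circle $|q|=\rho$ with $[p(q),q]\in\mathcal A(K)$.

The odd continuous function $\operatorname{Im}p(q)-\operatorname{Im}p(-q)$ has a zero on the circle. So there are two certificates
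$$A_+=[a_++ib,\ q],\qquad A_-=[a_-+ib,\ -q],$$
with $a_\pm,b\in\mathbb R$ and $|q|=\rho$. Lemma 6(2) and (7) give
$$\rho^2+b^2\le\tfrac12+a_+a_-.\tag{8}$$

The midpoint of $A_+$ and $A_-$ is multiplication by $\frac{a_++a_-}{2}+ib$. By Lemma 6(1), this number has modulus at most $1$. Hence
$$a_+a_-\le\Big(\frac{a_++a_-}2\Big)^2\le1-b^2.$$
Together with (8), this gives $b^2\le\frac34-\frac12\rho^2$. Consequently,
$$\rho^2-b^2\ge\tfrac32\rho^2-\tfrac34>\tfrac3{32}>\tfrac1{16}.$$
So $\mu=\sqrt{\rho^2-b^2}$ is real and $1-\rho<\frac14<\mu\le\rho$. In particular, $|\mu-\frac12|\le\rho-\frac12$.

By (6) and Lemma 6(1), we have $|a_\pm|\le1-\mu$. Substituting this and $b^2=\rho^2-\mu^2$ into (8) yields
$$2\rho^2\le\tfrac12+\mu^2+(1-\mu)^2=1+2\big(\mu-\tfrac12\big)^2\le1+2\big(\rho-\tfrac12\big)^2=2\rho^2-2\rho+\tfrac32.$$
Thus $\rho\le3/4$, a contradiction.

### Lower bound

Let
$$K=\operatorname{conv}\{(0,0),(3,0),(1,4),(0,3)\}.$$
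Then
$$\lambda K=\{(x,y):x\ge0,\ y\ge0,\ y-x\le3\lambda,\ 2x+y\le6\lambda\}.$$
Suppose $TK+(u,v)\subset\lambda K$ with $T\in\mathcal T_1$. There are two cases, each with a real parameter $a$.

*Case 1: $T(x,y)=(-x,\,ax+y)$.* The images of $(3,0)$, $(0,0)$ and $(0,3)$ give, respectively,
$$u\ge3,\qquad v\ge0,\qquad 2u+v+3\le6\lambda.$$
Hence $\lambda\ge3/2$.

*Case 2: $T(x,y)=(x,\,ax-y)$.* The images of $(1,4)$, $(0,0)$ and $(3,0)$ give, respectively,
$$a+v\ge4,\qquad v-u\le3\lambda,\qquad 6+2u+3a+v\le6\lambda.$$
Adding twice the second inequality to the third gives $12\lambda\ge6+3(a+v)\ge18$. Again $\lambda\ge3/2$.

By Lemma 7 and the upper bound, $\alpha_1(D_\varepsilon K)\to3/2$ as $\varepsilon\downarrow0$. ∎

## 6. Proof of Theorem 4

The equality $C(3,2)=3$ and the lower bound were proved in Section 4. It remains to prove the two upper bounds.

### Normalization

Run the proof of Lemma 5 with $m=n$. Composing the maximizing map with an orthogonal map, we may take $L$ symmetric and positive definite. Use orthonormal coordinates in which $L$ is diagonal.

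We will use only reflections $\operatorname{diag}(\pm1,\dots,\pm1)$, which we call *sign matrices*. They commute with $L$, so by (1) the functions $\lambda_K$ and $\lambda_{LK}$ agree on them. When estimating these values, we may therefore replace $K$ by $LK$.

Thus we assume that $K\subset B_2^n$, that $0$ is an interior point of $K$, and that a finitely supported random vector $Y\in K$ satisfies
$$|Y|=1,\qquad\mathbb EY=0,\qquad\mathbb EYY^\top=I/n.\tag{9}$$
If a sign matrix $Q$ has $j$ entries $-1$, then $-Q$ and $Q$ are reflections in subspaces of dimensions $j$ and $n-j$, respectively.

### The sum inequality

Let $\|\cdot\|$ denote the Hilbert–Schmidt norm. For a map $F$ as in (4) with linear part $A$,
$$1\ge\mathbb E|F(Y)|^2=|F(0)|^2+\|A\|^2/n.$$
So every certificate has $\|A\|^2\le n$. Choose certificates $A,A'$ with $\operatorname{tr}(QA)=\lambda_K(-Q)$ and $-\operatorname{tr}(QA')=\lambda_K(Q)$. By Lemma 6(2),
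$$\|A-A'^{\top}\|^2=\|A\|^2+\|A'\|^2-2\operatorname{tr}(AA')\le2n+2.$$
Since $Q$ is symmetric and $\|Q\|^2=n$,
$$\lambda_K(-Q)+\lambda_K(Q)=\operatorname{tr}\big(Q(A-A'^\top)\big)\le\sqrt{2n(n+1)}.$$
This proves the last assertion of Theorem 4.

### A third-moment estimate

The next lemma shows that $\lambda_K(-Q)$ can be close to $n$ only if $Q$ nearly preserves the third moments of $Y$. Let $Y'$ be an independent copy of $Y$, and put
$$\beta(Q)=\mathbb E\langle Y',QY\rangle^3.$$

**Lemma 8.** *For every sign matrix $Q$,*
$$0\le n^2-n-n^3\beta(Q)\le\tfrac72(5n+1)\big(n-\lambda_K(-Q)\big).$$

*Proof.* Put $N=n+1$ and $\Delta=n-\lambda_K(-Q)$. Lift to $\mathbb R^N$ by setting
$$\hat x=N^{-1/2}(1,\sqrt n\,x),\qquad\hat Q=1\oplus Q.$$
Then $|\hat x|\le1$ for $x\in K$. The random unit vector $u=\hat Y$ satisfies $\mathbb Euu^\top=I/N$.

*Step 1: a coupling.* Choose a certificate $A$, with data $(\ell_a,x_a)$, such that $\operatorname{tr}(QA)=n-\Delta$. Discard any $\ell_a$ that vanishes identically. Introduce a random index $a$ with conditional probabilities $\mathbb P(a\mid Y)=\ell_a(Y)$. Then $\mathbb P(a)=\ell_a(0)>0$. Define the random vectors
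$$g=g_a=\mathbb E[u\mid a],\qquad y=\hat Qg,\qquad z=\hat x_a.$$
All three have norm at most $1$. By (9), for every $x\in\mathbb R^n$,
$$\mathbb P(a)\langle g_a,\hat x\rangle=\frac1N\,\mathbb E\big[\ell_a(Y)(1+n\langle Y,x\rangle)\big]=\frac{\ell_a(x)}N.\tag{10}$$
In particular,
$$N\,\mathbb E\langle y,z\rangle=\sum_a\ell_a(Qx_a)=1+\operatorname{tr}(QA)=N-\Delta.\tag{11}$$

Let
$$W=I-N\,\mathbb Egg^\top=N\,\mathbb E(u-g)(u-g)^\top.$$
In the positive semidefinite order, $0\preceq W\preceq I$ and $N\,\mathbb Eyy^\top\preceq I$. Put
$$\gamma=\operatorname{tr}W=N-N\,\mathbb E|y|^2,\qquad\eta=N\,\mathbb E|z-y|^2.$$
By (11) and $|z|\le1$, we have $\gamma+\eta\le2\Delta$. Also,
$$N\,\mathbb E|Wy|^2\le N\,\mathbb E\langle Wy,y\rangle\le\gamma.$$
Writing $z=y+(z-y)$ and applying Cauchy–Schwarz, we get
$$N\,\mathbb E\langle Wy,z\rangle\le\gamma+\sqrt{\gamma\eta}\le\tfrac54(\gamma+\eta)\le\tfrac52\Delta.\tag{12}$$

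*Step 2: two scalar variables.* Take an independent copy $(Y',a')$ of $(Y,a)$, with corresponding vectors $u'$ and $g'$. Set
$$t=\langle u',\hat Qu\rangle=\frac{1+n\langle Y',QY\rangle}{N},\qquad r=\langle g',z\rangle.$$
Then $|t|\le1$, $0\le1-t\le2n/N$, and $N^2\,\mathbb Et^2=N$. By (10), we have $0\le r\le1$ and $N^2\,\mathbb Er=N$.

Since $\mathbb E[t\mid a,a']=\langle g',y\rangle$,
$$N^2\,\mathbb E[rt]=N^2\,\mathbb E\big[\langle g',z\rangle\langle g',y\rangle\big]=N\,\mathbb E\langle(I-W)y,z\rangle.$$
So (11) and (12) give
$$D:=N-N^2\,\mathbb E[rt]\le\tfrac72\Delta.\tag{13}$$

*Step 3: a pointwise inequality.* The ranges of $r$ and $t$ imply
$$0\le t^2(1-t)\le\frac{2n}N(1-r)t^2+r(1-t)\le\frac{2n}N(t^2-2rt+r)+(r-rt).$$
The last step adds the nonnegative term $\frac{2n}{N}r(1-t)^2$. Taking expectations,
$$0\le N^2\,\mathbb E[t^2(1-t)]\le\frac{4n}ND+D=\frac{5n+1}ND.$$
On the other hand, $\langle Y',QY\rangle$ has mean $0$ and second moment $1/n$. Hence
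$$N^2\,\mathbb E[t^2(1-t)]=N-\frac{1+3n+n^3\beta(Q)}N=\frac{n^2-n-n^3\beta(Q)}N.$$
Together with (13), this proves the lemma. ∎

### The bound $n-j/18$

Let $d=n-\alpha_j(K)$, where $K$ is the original body. We must show $j\le18d$. Theorem 3 covers $(n,j)=(2,1)$, Theorem 1 covers $(4,3)$, and $(3,2)$ is excluded. We may therefore assume that $n\ge3$, and that either $j\le k$ or $n\ge5$.

Choose $Q=\operatorname{diag}(\epsilon_1,\dots,\epsilon_n)$ uniformly among the sign matrices with $j$ entries $-1$. Put $\sigma=\sum_i\epsilon_i=k-j$. We have
$$\beta(Q)=\sum_{p,q,r}\epsilon_p\epsilon_q\epsilon_r\,\big(\mathbb E[Y_pY_qY_r]\big)^2.$$
If two of the indices coincide, the mean of $\epsilon_p\epsilon_q\epsilon_r$ is $\sigma/n$. If they are distinct, expanding $\sigma^3$ shows that the mean is
$$\frac\sigma n\cdot\frac{\sigma^2-3n+2}{(n-1)(n-2)}.$$
This is at most $|\sigma|/n$. For $\sigma\ge0$, use $\sigma^2\le n^2$. For $\sigma\le-1$ we have $n\ge5$, and
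$$3n-2-\sigma^2\le3(n-1)\le(n-1)(n-2).$$

Hence some such $Q$ satisfies $\beta(Q)\le\frac{|\sigma|}n\beta(I)$. The first inequality of Lemma 8 gives $n^3\beta(I)\le n^2-n$. Thus
$$n^2-n-n^3\beta(Q)\ge(n-1)(n-|\sigma|)=2(n-1)\min\{j,k\}.$$
The second inequality of Lemma 8 now yields
$$d\ge\frac{4(n-1)}{7(5n+1)}\min\{j,k\}.$$

If $j\le k$, then $n\ge3$ gives $d\ge j/14$. If $j>k$, then $n\ge5$ gives $k\le\frac{91}8d$, and there are two cases.

- If $j=k+1$, then $k\ge2$, so $j\le\frac32k\le\frac{273}{16}d<18d$.
- If $j\ge k+2$, then Theorem 1 gives $d\ge j-k-1\ge(j-k)/2$. So $j\le k+2d<18d$.

This completes the proof of Theorem 4. ∎

## 7. Centrally symmetric bodies in dimension three

For centrally symmetric $K\subset\mathbb R^3$, inequality (2) reads $\alpha_j(K)\le\sqrt3$. Section 7 of [4] asks whether equality can occur. Among such bodies, only parallelotopes and cross-polytopes have Banach–Mazur distance $\sqrt3$ from the ball [5, Theorem 1.2]. Using this fact and polarity, [4, Section 7] reduces the question to $\alpha_2$ of parallelotopes.

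**Proposition 9.** *Every centrally symmetric convex body $K\subset\mathbb R^3$ satisfies $\alpha_j(K)<\sqrt3$ for $j=1,2$.*

*Proof.* Suppose that a parallelotope $K=-K$ has $\alpha_2(K)=\sqrt3$. By polar decomposition, $LK$ is a cube for some positive definite $L$. Let $u_1,u_2,u_3$ be an orthonormal eigenbasis of $L$, and use coordinates parallel to the edges of the cube.

By (1), each matrix $I-2u_iu_i^\top$ has $\ell_\infty$ operator norm at least $\sqrt3$. Its rows are Euclidean unit vectors, so one row has all entries $\pm1/\sqrt3$. Let $\eta=\pm1/\sqrt3$ be the diagonal entry in that row. Then the coordinates of $u_i$ have absolute values $a,b,b$ in some order, where
$$a^2=\frac{1-\eta}2,\qquad b^2=\frac{1+\eta}4.$$

Two of the three vectors have the same $\eta$. Their orthogonality requires
$$\pm a^2\pm b^2\pm b^2=0\qquad\text{or}\qquad\pm ab\pm ab\pm b^2=0.$$
Hence $a^2=2b^2$ or $b=2a$. These give $\eta=0$ and $\eta=7/9$, respectively, a contradiction. ∎

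## References

1. R. Brandenberg, B. González Merino, F. Grundbacher, *Tight stability estimates near the simplex and applications for the Banach–Mazur distance and Rogers–Shephard-type inequalities*, arXiv:2607.27041 (2026).
2. R. Brandenberg, F. Grundbacher, *Tightening inequalities on volume extremal $k$-ellipsoids using asymmetry measures*, arXiv:2501.00653 (2025).
3. R. Brandenberg, S. König, *No dimension-independent core-sets for containment under homothetics*, Discrete Comput. Geom. 49 (2013), 3–21.
4. A. Caragea, K. von Dichter, K. K. Gottwald, F. Grundbacher, T. Jahn, M. Runge, *Minkowski chirality: a measure of reflectional asymmetry of convex bodies*, J. Math. Anal. Appl. 557 (2026), 130287; arXiv:2504.13013. Section numbers refer to the arXiv version.
5. F. Grundbacher, T. Kobos, *On certain extremal Banach–Mazur distances and Ader's characterization of distance ellipsoids*, arXiv:2407.08829 (2024).
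6. F. John, *Extremum problems with inequalities as subsidiary conditions*, in: Studies and Essays Presented to R. Courant on his 60th Birthday, Interscience, 1948, 187–204.
7. M. I. Kadec, M. G. Snobar, *Certain functionals on the Minkowski compactum*, Mat. Zametki 10 (1971), 453–457.
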